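\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[The Second Strand]{The Second Strand of a Determinantal Facet Ideal and Applications to Betti Tables}
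\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, over any field, the second strand of the Betti table of the ideal generated by an arbitrary set of maximal minors of a generic $n\times m$ matrix. The answer counts orbits of permutation groups attached to the omitted minors. For $n\geq 3$ we classify the ideals of this kind that have regularity at most $n+1$, and give their complete Betti tables. This extends a theorem of VandeBogert, in which the omitted minors have pairwise disjoint column sets. In characteristic zero we also compute complete Betti tables for a family having arbitrarily many strands, which includes the ideals defined by the bases of connected split matroids.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a generic $n\times m$ matrix over a field $k$, and let $C$ be a collection of $n$-subsets of $[m]=\{1,\dots,m\}$. The maximal minors of $M$ with column sets in $C$ generate the \emph{determinantal facet ideal} $J_C$ of Ene, Herzog, Hibi, and Mohammadi \cite{EHHM}. For $n=2$ these are the binomial edge ideals. If no minor is omitted, the Eagon--Northcott complex is a linear resolution of $J_C$. Omitting minors usually creates nonlinear syzygies, and one would like to count them.

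Herzog, Kiani, and Saeedi Madani \cite{HKS} determined the linear strand of $J_C$ for every $C$. VandeBogert \cite[Theorem 5.6]{V} used trimming complexes to find the whole Betti table when the omitted column sets are pairwise disjoint. Such a table has at most two strands, and the hypothesis allows at most $m/n$ minors to be omitted. In another direction, Andrade and Simis \cite{AS} resolved the ideal of the maximal minors containing $n-1$ fixed columns. More is known for $n=2$: Saeedi Madani and Kiani \cite{SK} classified the binomial edge ideals of regularity $3$, and nonlinear Betti numbers have been computed for various families of graphs (see, for instance, \cite{ZZ,RPA}).

In this paper we compute the second strand with no hypothesis on the omitted minors (Theorem \ref{thm:second}). In particular, its Betti numbers never depend on the field. The formula involves Joswig's groups of projectivities \cite{J}, which are trivial in the situation of \cite{V}. To our knowledge it is new even for binomial edge ideals.

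We then decide when the first two strands make up the entire table. For $n\geq3$, Theorem \ref{thm:class} gives a combinatorial criterion, and shows that this happens exactly when the first syzygies of $J_C$ are generated by linear and quadratic ones. The result of \cite{V} is thereby extended to \emph{every} determinantal facet ideal of regularity at most $n+1$. We do not determine the later strands for all $C$. In characteristic zero, however, Theorem \ref{thm:many} gives all strands for a family that contains the ideals of \cite[Theorem 5.6]{V}, the generic case of \cite{AS}, and the ideals of all connected split matroids.

Here is the plan of the paper. Section \ref{sec:module} reduces the problem to the module $I_n(M)/J_C$, which replaces the cyclic modules used in trimming. Section \ref{sec:second} computes the linear strand of this module, and hence the second strand of $J_C$. Section \ref{sec:two} contains the classification and a closed formula for the resulting tables. Section \ref{sec:many} treats the family with more strands by means of Bott's theorem.

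\section{The Module of Omitted Minors}\label{sec:module}

In this section we fix notation and express the Betti numbers of $J_C$ through those of a module generated by the omitted minors.

\begin{setup}\label{setup}
Let $2\leq n\leq m$, let $M=(x_{ij})$ be a generic $n\times m$ matrix, and put $R=k[x_{ij}]$ and $I=I_n(M)$. The minor on the column set $\tau$ is $\Delta_\tau$. A \emph{clutter} will always be a set of $n$-subsets of $[m]$. Fix a clutter $C$, let $D$ be the complementary clutter, and put
\[
J_C=(\Delta_\tau\mid \tau\in C),\qquad N_D=I/J_C,\qquad
P_D(t,z)=\sum_{\ell,p\geq0}\beta_{\ell,n+\ell+p}(N_D)\,t^\ell z^p .
\]
We also use the $\mathbb Z^m$-grading in which the degree of $x_{ij}$ is the $j$th unit vector.

Write $S+j$ and $S-j$ for $S\cup\{j\}$ and $S\setminus\{j\}$. Two $n$-sets are \emph{adjacent} if they share exactly $n-1$ elements. Connectedness and components of clutters refer to this relation. For a clutter $K$, let $V(K)$ be the union of its members, and let $K_S$ consist of the members contained in $S\subseteq[m]$. Let $M_S$ be the submatrix on the columns $S$ and $R_S$ the polynomial ring in its entries. We write $P^S$ for the polynomial $P_{D_S}$ formed with $M_S$ in place of $M$; it is $0$ if $D_S=\varnothing$. Finally, set
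\[
\rk_\ell=\binom{n+\ell-1}{\ell}\cdot\bigl|\{S\subseteq[m] \mid |S|=n+\ell,\ D_S\neq\varnothing\}\bigr| .
\]
\end{setup}

The Eagon--Northcott complex \cite{EN} shows that $I$ has a linear resolution, with $\beta_{\ell,n+\ell}(I)=\binom{n+\ell-1}{\ell}\binom{m}{n+\ell}$. It also gives a presentation of $I$. Setting the generators indexed by $C$ equal to zero, we find that $N_D$ has generators $e_\sigma$, $\sigma\in D$, and defining relations
\begin{equation}\label{eq:rel}
r_{i,\rho}=\sum_{j\in\rho,\ \rho-j\in D}\varepsilon(j,\rho)\,x_{ij}\,e_{\rho-j}
\qquad(i\in[n],\ |\rho|=n+1),
\end{equation}
where $\varepsilon(j,\rho)=(-1)^{|\{l\in\rho\,\mid\, l<j\}|}$.

\begin{prop}\label{prop:split}
In the situation of Setup \ref{setup}, the following hold.
\begin{enumerate}
\item If $D=D_1\sqcup\dots\sqcup D_r$ and members of different $D_i$ are never adjacent, then $P_D=P_{D_1}+\dots+P_{D_r}$.
\item If $V(D)\subseteq H$, then $P_D=(1+t)^{n(m-|H|)}P^H$.
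\item For every $S$, one has $\beta_{\ell,j}(R_S/J_{C_S})\leq\beta_{\ell,j}(R/J_C)$.
\end{enumerate}
\end{prop}

\begin{proof}
The sets occurring in one relation \eqref{eq:rel} are pairwise adjacent. Hence $N_D=\bigoplus_i N_{D_i}$ in (1).

In (2), the nonzero relations with $\rho\not\subseteq H$ are exactly the elements $\pm x_{ij}e_\sigma$ with $j\notin H$ and $\sigma\in D$. The remaining relations present the corresponding module over $R_H$. So the minimal resolution of $N_D$ is the tensor product over $k$ of the minimal resolution of that module with the Koszul complex on the $x_{ij}$, $j\notin H$.

For (3), the Koszul complexes of $R/J_C$ and $R_S/J_{C_S}$ on the variables agree in each multidegree supported in $S$.
\end{proof}

The next statement takes the place of the rank count for trimming complexes in \cite[Corollary 3.6]{V}.

\begin{prop}\label{prop:table}
In the situation of Setup \ref{setup}, for $\ell\geq 1$,
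\begin{align*}
\beta_{\ell,n+\ell-1}(R/J_C)&=\tbinom{n+\ell-2}{\ell-1}\tbinom{m}{n+\ell-1}-\rk_{\ell-1},\\
\beta_{\ell,n+\ell}(R/J_C)&=\beta_{\ell,n+\ell}(N_D)-\rk_\ell,\\
\beta_{\ell,n+\ell+p}(R/J_C)&=\beta_{\ell,n+\ell+p}(N_D)\qquad(p\geq1).
\end{align*}
The only other nonzero Betti number is $\beta_{0,0}=1$. In particular, $\reg J_C\leq n+1$ if and only if $P_D$ does not involve $z$.
\end{prop}

\begin{proof}
By \cite[Theorem 4.1]{HKS}, $\beta_{\ell,n+\ell}(J_C)$ is $\binom{n+\ell-1}{\ell}$ times the number of $(n+\ell)$-sets all of whose $n$-subsets lie in $C$. This is the first formula. The modules in $0\to J_C\to I\to N_D\to0$ are generated in degree $n$, and $I$ has a linear resolution. We therefore have exact sequences
\begin{multline*}
0\to\tor_\ell(J_C,k)_{n+\ell}\to\tor_\ell(I,k)_{n+\ell}\\
\to\tor_\ell(N_D,k)_{n+\ell}\to\tor_{\ell-1}(J_C,k)_{n+\ell}\to0
\end{multline*}
and isomorphisms $\tor_\ell(N_D,k)_j\cong\tor_{\ell-1}(J_C,k)_j$ for $j>n+\ell$. By the first formula, the middle map has rank $\rk_\ell$. The other two formulas follow.
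\end{proof}

\begin{cor}\label{cor:paving}
Let $H_1,\dots,H_r\subseteq[m]$ satisfy $|H_i|\geq n$ and $|H_i\cap H_j|\leq n-2$ for $i\neq j$. If $D$ consists of the $n$-sets contained in some $H_i$, then
\[
P_D=\sum_{i=1}^r(1+t)^{n(m-|H_i|)}\sum_{\ell\geq0}\binom{n+\ell-1}{\ell}\binom{|H_i|}{n+\ell}t^\ell .
\]
\end{cor}

\begin{proof}
Apply parts (1) and (2) of Proposition \ref{prop:split}. The module that defines $P^{H_i}$ is $I_n(M_{H_i})$.
\end{proof}

When the $H_i$ are pairwise disjoint $n$-sets, this reads $P_D=r(1+t)^{n(m-n)}$. Evaluating $\rk_\ell$ by inclusion--exclusion then gives \cite[Theorem 5.6]{V}.

\section{The Second Strand of an Arbitrary Determinantal Facet Ideal}\label{sec:second}

In this section we compute $P_D(t,0)$ for every $D$. We use the standard description of a linear strand by a module over an exterior algebra (see \cite[Chapter 7]{E}). For $N_D$ this module turns out to have monomial and binomial relations, so its dimension can be found by counting equivalence classes.

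\begin{definition}\label{def:group}
Let $K$ be a nonempty connected clutter and $H=V(K)$. For adjacent members $\sigma$ and $\sigma'=\sigma+j-l$ of $K$, the \emph{slide} $H\setminus\sigma\to H\setminus\sigma'$ sends $j$ to $l$ and fixes all other elements. Fix $\sigma_0\in K$. The composites of slides along closed walks in $K$ based at $\sigma_0$ form a group $\Pi(K)$ of permutations of $H\setminus\sigma_0$. Let $\omega(K)$ be the number of its orbits on the functions $H\setminus\sigma_0\to[n]$. By Burnside's lemma,
\[
\omega(K)=\frac1{|\Pi(K)|}\sum_{g\in\Pi(K)}n^{\operatorname{cyc}(g)},
\]
where $\operatorname{cyc}(g)$ counts the cycles of $g$, including fixed points.
\end{definition}

The group $\Pi(K)$ is the group of projectivities \cite{J} of the simplicial complex with facets $H\setminus\sigma$, $\sigma\in K$. A change of base point conjugates it, so $\omega(K)$ is well defined. If $K$ has one member, then $\omega(K)=1$.

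\begin{lemma}\label{lem:dual}
Let $\Lambda$ be the exterior algebra on the basis $\xi_{ij}$ dual to the $x_{ij}$. The $k$-dual of $\bigoplus_\ell\tor_\ell(N_D,k)_{n+\ell}$ is the quotient $L$ of the free $\Lambda$-module on symbols $e^*_\sigma$, $\sigma\in D$, by the submodule generated by
\begin{align}
&\xi_{ij}e^*_\sigma &&(j\in\sigma),\label{eq:A}\\
&\varepsilon(j,\rho)\,\xi_{ij}e^*_{\rho-j}-\varepsilon(l,\rho)\,\xi_{il}e^*_{\rho-l}
&&(j\neq l\text{ in }\rho;\ \ \rho-j,\ \rho-l\in D).\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
Write $N=N_D$. Since $N_{n-1}=0$, the space $\tor_\ell(N,k)_{n+\ell}$ is the kernel of the Koszul map
\[
\textstyle\bigwedge^\ell R_1\otimes N_n\longrightarrow\bigwedge^{\ell-1}R_1\otimes N_{n+1}.
\]
Dualizing and summing over $\ell$ gives the quotient of $\Lambda\otimes N_n^*$ by the submodule generated by $N_{n+1}^*\subseteq R_1^*\otimes N_n^*$. This subspace is the annihilator of the relations \eqref{eq:rel}. The basis vector $x_{ij}\otimes e_\sigma$ occurs in no relation if $j\in\sigma$, and occurs only in $r_{i,\sigma+j}$ otherwise. Hence the annihilator is spanned by \eqref{eq:A} and \eqref{eq:B}.
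\end{proof}

\begin{prop}\label{prop:multi}
Let $\mathbf a\in\mathbb N^m$ have support $S$ and coordinate sum $n+\ell$. Then
\[
\dim_k\tor_\ell(N_D,k)_{\mathbf a}=\sum_K\omega(K)\prod_{j\in S\setminus V(K)}\binom n{a_j},
\]
where $K$ runs over the components of $D_S$ such that $a_j=1$ for all $j\in V(K)$.
\end{prop}

\begin{proof}
Give $\xi_{ij}$ and $e_\sigma^*$ the multidegrees of $x_{ij}$ and $e_\sigma$. We must compute $\dim L_{\mathbf a}$. Call a pair $(\sigma,T)$ a \emph{position} if $\sigma\in D_S$, if $a_j=1$ for all $j\in\sigma$, and if $T\subseteq[n]\times(S\setminus\sigma)$ has exactly $a_j$ cells in each column $j\in S\setminus \sigma$. Let $\xi_T$ be the product of the $\xi_{ij}$ with $(i,j)\in T$, in a fixed order. Modulo \eqref{eq:A}, the monomials $\xi_Te^*_\sigma$ indexed by positions form a basis in degree $\mathbf a$.

The remaining relations are the products of degree $\mathbf a$ of an element \eqref{eq:B} with a monomial $\xi_{T'}$. Modulo \eqref{eq:A} there are three cases.
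\begin{enumerate}
\item[(i)] $T'$ meets no column of $\rho$. The relation identifies, up to sign, the positions $(\rho-j,T'+(i,j))$ and $(\rho-l,T'+(i,l))$. Call this a \emph{move}.
\item[(ii)] $T'$ meets exactly one column of $\rho$, and it is $j$ or $l$, say $j$. The second term vanishes, and the first is zero or a position with $a_j\geq2$. These relations kill precisely the positions $(\sigma,T)$ for which $\sigma$ is adjacent to a member of $D_S$ containing an index $j$ with $a_j\geq2$.
\item[(iii)] In every other case both terms vanish.
\end{enumerate}
Thus $L_{\mathbf a}$ is a direct sum over the components $K$ of $D_S$. Fix $K$ and put $H=V(K)$.

Suppose that $a_j\geq2$ for some $j\in H$. Given a position $(\sigma,T)$ with $\sigma\in K$, take a shortest walk in $K$ from $\sigma$ to a member containing such an index. Every step but the last is realized by a move, and the position reached before the last step is killed by (ii). So the summand for $K$ is zero.

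Suppose now that $a_j=1$ for all $j\in H$. Then (ii) does not occur. A position is a triple $(\sigma,c,T_0)$, where $\sigma\in K$, the function $c\colon H\setminus\sigma\to[n]$ records the rows of the cells in the columns of $H$, and $T_0$ is the set of cells in the columns of $S\setminus H$. A move transports $c$ by a slide and fixes $T_0$.

To account for signs, list $H\setminus\sigma$ as $j_1,\dots,j_p$ and put
\[
[\sigma,c,T_0]=\sgn(j_1,\dots,j_p,\sigma)\;\xi_{T_0}\,\xi_{c(j_1)j_1}\cdots\xi_{c(j_p)j_p}\,e^*_\sigma .
\]
Here $\sigma$ is listed increasingly, and $\sgn$ is the sign of the permutation that sorts the list. This element does not depend on the order of $j_1,\dots,j_p$. For a move, list the moving column last. Since
\[
\sgn(j_1,\dots,j_{p-1},j,\rho-j)=\varepsilon(j,\rho)\sgn(j_1,\dots,j_{p-1},\rho),
\]
and likewise for $l$, the relation in (i) reads $[\sigma,c,T_0]=[\sigma',c',T_0]$.

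The summand for $K$ therefore has one basis vector for each class of positions under moves. There are $\prod_{j\in S\setminus H}\binom n{a_j}$ choices of $T_0$. For fixed $T_0$, each class contains positions with $\sigma=\sigma_0$, and their functions $c$ form one orbit of $\Pi(K)$. So there are $\omega(K)$ classes for each $T_0$.
\end{proof}

\begin{theorem}\label{thm:second}
Let $k$ be any field, let $C$ be any clutter, and let $D$ be its complement. Then
\[
\sum_{\ell\geq0}\bigl(\beta_{\ell,n+\ell}(R/J_C)+\rk_\ell\bigr)t^\ell
=\sum_{S\subseteq[m]}\ \sum_{K}\omega(K)\,t^{|V(K)|-n}\bigl((1+t)^n-1\bigr)^{|S\setminus V(K)|},
\]
where $K$ runs over the components of $D_S$. In particular, the numbers $\beta_{\ell,n+\ell}(R/J_C)$ do not depend on $k$.
\end{theorem}

\begin{proof}
The left side is $P_D(t,0)$, by Proposition \ref{prop:table} and the equality $\rk_0=|D|$. Sum Proposition \ref{prop:multi} over all $\mathbf a$. For fixed $S$ and $K$ we have $\ell=|V(K)|-n+\sum_{j\in S\setminus V(K)}a_j$, and each $j\in S\setminus V(K)$ contributes the factor $\sum_{a\geq1}\binom nat^a$.
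\end{proof}

\begin{example}
Let $n=2$ and let $C$ be a $5$-cycle on $[5]$, so that $D$ is also a $5$-cycle. The group $\Pi(D)$ is cyclic of order $3$, so $\omega(D)=(8+2+2)/3=4$. All groups arising from proper subsets are trivial. The right side of Theorem \ref{thm:second} is
\[
5+\bigl(5\cdot2t+5(2t+t^2)\bigr)+5\cdot4t^2+4t^3 .
\]
Since $(\rk_0,\dots,\rk_3)=(5,20,15,4)$, the second strand has the single entry $\beta_{2,4}=10$.
\end{example}

The number of minimal quadratic syzygies has a simple form. For $|S|=n+2$, let $\Gamma_S$ be the graph on $S$ with edges $S\setminus\sigma$, $\sigma\in D_S$. Among its components that contain an edge, let $b(S)$ be the number of bipartite ones and $o(S)$ the number of the others.

\begin{cor}\label{cor:quad}
Let $c$ be the number of $(n+1)$-sets containing exactly one member of $D$. Then
\[
\beta_{2,n+2}(R/J_C)=\binom n2c+\sum_{|S|=n+2,\ D_S\neq\varnothing}\Bigl(n^2\,b(S)+\binom{n+1}2\bigl(o(S)-1\bigr)\Bigr).
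\]
\end{cor}

\begin{proof}
Only sets of size $n+1$ or $n+2$ contribute to the coefficient of $t^2$ in Theorem \ref{thm:second}. A set $S$ of size $n+1$ contributes $\binom n2$ if $|D_S|=1$, and $0$ otherwise.

For $|S|=n+2$, the components $K$ of $D_S$ correspond to the components of $\Gamma_S$ that contain an edge, and $K$ contributes $\omega(K)n^{|S\setminus V(K)|}$. A slide replaces one neighbor of a vertex by another. In a bipartite component it preserves the two sides, so $\Pi(K)$ is trivial and the contribution is $n^2$. In any other component, $V(K)=S$, and sliding around an odd cycle exchanges the ends of an edge. The contribution is then $\binom{n+1}2$. Now subtract $\rk_2$.
\end{proof}

\section{Betti Tables for All Ideals of Regularity at Most $n+1$}\label{sec:two}

In this section we determine, for $n\geq3$, when the two strands computed so far are the only ones. The answer is recursive, like the description by joins of graphs that \cite{SK} gives for $n=2$.

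\begin{definition}
Let $K$ be a clutter and $T\subseteq[m]$ with $|T|\geq n$. An element $v\in T$ is a \emph{$K$-apex} of $T$ if every $n$-subset of $T$ containing $v$ belongs to $K$. We call $K$ \emph{polarized} if $|K_\rho|\in\{0,1,n,n+1\}$ for every $(n+1)$-set $\rho$.
\end{definition}

Thus $K$ is polarized when every $(n+1)$-set containing two members of $K$ has at most one $n$-subset outside $K$. This property passes to each $K_S$.

\begin{lemma}\label{lem:apex}
Let $v$ be a $K$-apex of $T$.
\begin{enumerate}
\item The clutter $K_T$ is connected, and $V(K_T)=T$.
\item If $K_T$ is not a component of $K$, then $\kappa+w\in K$ for some $w\notin T$ and some $(n-1)$-set $\kappa\subseteq T$. If $n\geq3$ and $K$ is polarized, one can choose $\kappa$ to contain $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $n$-subsets of $T$ containing $v$ form a connected clutter that covers $T$. Every other $n$-subset of $T$ is adjacent to one of them. This proves (1).

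In (2), some member of $K\setminus K_T$ is adjacent to a member of $K_T$, and so has the form $\kappa+w$. Suppose that $n\geq3$, that $K$ is polarized, and that $v\notin\kappa$. Then $\kappa+v+w$ contains the two members $\kappa+v$ and $\kappa+w$ of $K$. It has $n-1\geq2$ subsets of size $n$ containing both $v$ and $w$, so one of these lies in $K$.
\end{proof}

\begin{lemma}\label{lem:grow}
Let $n\geq3$. Suppose that $C$ is polarized and that every nonempty $C_S$ is connected. If $T$ has a $D$-apex and $u\notin T$, then either $T+u$ has a $D$-apex, or $u$ is a $C$-apex of $T+u$.
\end{lemma}

\begin{proof}
Let $v$ be a $D$-apex of $T$, and assume that $T+u$ has no $D$-apex. Then $K=C_{T+u}$ satisfies $V(K)=T+u$, and $K$ is connected. Every member of $K$ containing $v$ also contains $u$. Choose such a member $\tau$. As $u$ is a $K$-apex of $\tau$, there is a maximal set $T'$ with $\tau\subseteq T'\subseteq T+u$ of which $u$ is a $K$-apex.

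Suppose that $T'\neq T+u$. Then $K_{T'}$ is not a component of $K$. By Lemma \ref{lem:apex}, there is $w\in(T+u)\setminus T'$ such that
\[
\mathcal L=\{\kappa\subseteq T'\mid |\kappa|=n-1,\ u\in\kappa,\ \kappa+w\in K\}
\]
is nonempty. Let $\mathcal H$ be the connected clutter of all $n$-sets $\eta$ with $\{u,v\}\subseteq\eta\subseteq T'$. Every $(n-1)$-subset of $T'$ containing $u$ lies in a member of $\mathcal H$. Call $\eta\in\mathcal H$ \emph{good} if it contains some $\kappa\in\mathcal L$. Good members exist.

If $\eta$ is good, then $\eta+w$ contains the two members $\eta$ and $\kappa+w$ of $K$. Its subset $\eta+w-u$ contains $v$ but not $u$, so it is not in $K$. Since $K$ is polarized, all other $n$-subsets of $\eta+w$ are in $K$. Hence every $(n-1)$-subset of $\eta$ containing $u$ belongs to $\mathcal L$.

It follows that the neighbors in $\mathcal H$ of a good member are good. So all of $\mathcal H$ is good, and $\mathcal L$ contains every $(n-1)$-subset of $T'$ containing $u$. This makes $u$ a $K$-apex of $T'+w$, contrary to maximality. Therefore $T'=T+u$.
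\end{proof}

\begin{theorem}\label{thm:class}
Let $n\geq3$ and let $k$ be any field. For a clutter $C$ with complement $D$, the following are equivalent.
\begin{enumerate}
\item $\reg J_C\leq n+1$.
\item $\beta_{2,j}(R/J_C)=0$ for all $j>n+2$.
\item $C$ is polarized, and every nonempty $C_S$ is connected.
\item For every $S$ and every component $K$ of $D_S$, the set $V(K)$ has a $D$-apex.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is immediate.

(2)$\Rightarrow$(3). By Proposition \ref{prop:split}(3), condition (2) passes to every $C_S$. Suppose that $|\rho|=n+1$ and $2\leq|C_\rho|\leq n-1$. Then $|D_\rho|\geq2$. By Proposition \ref{prop:table} and Corollary \ref{cor:quad}, the numbers $\beta_{2,n+1}$ and $\beta_{2,n+2}$ of $R_\rho/J_{C_\rho}$ vanish. Thus $J_{C_\rho}$ is a free module, although it is an ideal with at least two minimal generators. This contradiction shows that $C$ is polarized.

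For connectedness it suffices to treat $C$ itself. Suppose that $C=C'\sqcup C''$, where both parts are nonempty and no member of one is adjacent to a member of the other. Consider a multihomogeneous syzygy of total degree at most $n+2$ on the generators of $J_C$. Assume that it involves both some $\tau'\in C'$ and some $\tau''\in C''$. The set $S=\tau'\cup\tau''$ has at least $n+2$ elements. Hence $|S|=n+2$, the multidegree of the syzygy is the indicator vector of $S$, and it is a syzygy of $J_{C_S}$ over $R_S$.

The complement of the graph $\Gamma_S$ has edges $S\setminus\tau$, $\tau\in C_S$. At least two of its components contain an edge, so its vertex degrees are at most $n-1$. The degree of $j$ is $|C_{S-j}|$, and $C$ is polarized, so this graph is a matching. Since $|S|\geq5$, it follows that $\Gamma_S$ is connected, contains a triangle, and has all degrees at least $n$. Proposition \ref{prop:table} and Corollary \ref{cor:quad} now show that $J_{C_S}$ has no nonzero syzygy of degree at most $n+2$, a contradiction.

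By (2), the syzygies of $J_C$ are therefore generated by syzygies involving only $C'$ or only $C''$. This gives $J_{C'}\cap J_{C''}=0$, which is impossible in a domain.

(3)$\Rightarrow$(4). Condition (3) passes to every $C_S$, so we may take $S=[m]$. Let $K$ be a component of $D$. Choose $T$ maximal among the sets that contain a member of $K$ and have a $D$-apex; any member of $K$ is such a set. By Lemma \ref{lem:apex}(1), $D_T\subseteq K$. If $D_T\neq K$, then Lemma \ref{lem:apex}(2) gives $\kappa+u\in D$ with $\kappa\subseteq T$ and $u\notin T$. Thus $u$ is not a $C$-apex of $T+u$. By Lemma \ref{lem:grow}, $T+u$ has a $D$-apex, contrary to maximality. Hence $K=D_T$ and $V(K)=T$.

(4)$\Rightarrow$(1). Let $K$ be a component of $D_S$, and let $v$ be a $D$-apex of $H=V(K)$. Lemma \ref{lem:apex}(1) gives $K=D_H$. Put
\[
E_h(t)=\sum_{\ell\geq0}\binom{n+\ell-1}{\ell}\binom{h-1}{n+\ell-1}t^\ell .
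\]
We claim that $P^H=E_{|H|}+P^{H-v}$. For $|H|=n$ both sides are $1$. Otherwise, note that $C_H=C_{H-v}$, so the quotients of $R_H$ and $R_{H-v}$ by the corresponding ideals have the same Betti numbers. By Proposition \ref{prop:table}, $P^H-P^{H-v}$ is the difference of the polynomials $\sum\rk_\ell t^\ell$ for $H$ and for $H-v$. Every $(n+\ell)$-subset of $H$ containing $v$ contains a member of $D$, so this difference is $E_{|H|}$.

Proposition \ref{prop:split} now yields
\begin{equation}\label{eq:rec}
P^S=\sum_{H}(1+t)^{n(|S|-|H|)}\bigl(E_{|H|}+P^{H-v}\bigr),
\end{equation}
where $H$ runs over the sets $V(K)$ for the components $K$ of $D_S$, each with a chosen apex $v$. By induction on $|S|$, no $P^S$ involves $z$. This gives (1), by Proposition \ref{prop:table}.
\end{proof}

\begin{remark}
The hypothesis $n\geq3$ is needed. For $n=2$, the path on four vertices satisfies (2) and (3). Its ideal is a complete intersection of three quadrics, and so has regularity $4$.
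\end{remark}

When the conditions of Theorem \ref{thm:class} hold, define a family $\mathcal F$ of subsets of $[m]$ as follows. The sets $V(K)$, for the components $K$ of $D$, belong to $\mathcal F$ and have depth $0$. For each $H\in\mathcal F$ of depth $d(H)$, choose a $D$-apex $v$. The sets $V(K)$, for the components $K$ of $D_{H-v}$, then belong to $\mathcal F$ and have depth $d(H)+1$.

\begin{cor}\label{cor:two}
If $n\geq3$ and $\reg J_C\leq n+1$, then $R/J_C$ has Betti table
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
&0&1&\cdots&\ell&\cdots\\\hline
0&1&\cdot&\cdots&\cdot&\cdots\\
n-1&\cdot&|C|&\cdots&\binom{n+\ell-2}{\ell-1}\binom m{n+\ell-1}-\rk_{\ell-1}&\cdots\\
n&\cdot&\cdot&\cdots&p_\ell-\rk_\ell&\cdots
\end{array}
\]
where
\[
p_\ell=\sum_{H\in\mathcal F}\sum_{i=0}^{\ell}\binom{n+i-1}{i}\binom{|H|-1}{n+i-1}\binom{n(m-|H|-d(H))}{\ell-i}.
\]
\end{cor}

\begin{proof}
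Iterating \eqref{eq:rec} gives $P_D=\sum_{H\in\mathcal F}(1+t)^{n(m-|H|-d(H))}E_{|H|}$. Apply Proposition \ref{prop:table}.
\end{proof}

\begin{example}
Let $n=3$ and $m=7$, and omit the seven lines of the Fano plane. Any two lines meet, but no two are adjacent. So $P_D=7(1+t)^{12}$, while $(\rk_0,\dots,\rk_4)=(7,84,126,70,15)$. The Betti table is
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|*{13}{c}}
&0&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
0&1&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
2&\cdot&28&21&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
3&\cdot&\cdot&336&1470&3450&5544&6468&5544&3465&1540&462&84&7
\end{array}
\]
\end{example}

\section{Betti Tables with Arbitrarily Many Strands}\label{sec:many}

In this section $k$ has characteristic zero. We first compute $P_D$ when $D$ consists of the $n$-sets with at most $s$ elements in a fixed set $A$. We then combine such families using Proposition \ref{prop:split}. The method is the geometric technique of Kempf, Lascoux, and Weyman \cite{W}; see \cite{KLSS} for its use on related Schubert singularities. The main point is Lemma \ref{lem:conc}, which places the cohomology of each relevant bundle in a single degree.

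For a partition $\theta$, write $\theta'$ for its conjugate and $\Sch_\theta$ for the Schur functor, normalized by $\Sch_{(1^d)}=\bigwedge^d$. For a finite sequence of integers $\gamma$, put
\[
w(\gamma)=\prod_{i<j}\frac{\gamma_i-\gamma_j+j-i}{j-i}.
\]

\begin{definition}\label{def:B}
Let $0\leq s\leq a\leq h$ and $h-a+s\geq n$. For a partition $\theta$ with at most $h-n$ parts, each at most $n$, put $q(\theta)=|\{j\mid\theta_j-j>s\}|$ and
\[
\chi(\theta)=\sum_\mu\sum_{d=0}^s\binom{h-a}{n+|\theta|-|\mu|-d}\,w(1^d,0^{s-d},\mu_1,\dots,\mu_{a-s}).
\]
Here $\mu$ runs over the partitions with at most $a-s$ parts such that $\theta_j-\mu_j\in\{0,1\}$ for all $j$. Summing over all such $\theta$, define
\[
B_{h,a,s}(t,z)=\sum_\theta w(\theta'_1,\dots,\theta'_n)\,\chi(\theta)\,t^{|\theta|-sq(\theta)}(-z)^{sq(\theta)}.
\]
\end{definition}

We may assume that $k$ is algebraically closed. Besides the Cauchy and Pieri formulas \cite[Section 2.3]{W}, we use the following results.

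\begin{enumerate}
\item[(F1)] \emph{Bott's theorem} \cite[Section 4.1]{W}. Let $\cQ$ and $\cR$ be the tautological quotient bundle and subbundle on a Grassmannian of quotients of $W$. Let $\lambda,\mu$ be weakly decreasing integer sequences whose lengths are their ranks, and put $\gamma=(\lambda,\mu)$. If two of the numbers $\gamma_i-i$ coincide, then $\Sch_\lambda\cQ\otimes\Sch_\mu\cR$ has no cohomology. Otherwise its cohomology lies in one degree, the number of pairs $i<j$ with $\gamma_i-i<\gamma_j-j$. Its Euler characteristic is $w(\gamma)$. If $\gamma$ is weakly decreasing, then $H^0=\Sch_\gamma W$. The corresponding statements hold for direct images from a Grassmann bundle.

\item[(F2)] \emph{The geometric technique} \cite[Theorem 5.1.2]{W}. Let $0\to\xi\to R_1\otimes\cO_Z\to\eta\to0$ be an exact sequence of vector bundles on a projective variety $Z$, and let $\mathcal V$ be a vector bundle. If $\Sym(\eta)\otimes\mathcal V$ has no higher cohomology, then its module of sections $N$ satisfies $\tor_\ell(N,k)_{\ell+p}=H^p(Z,\bigwedge^{\ell+p}\xi\otimes\mathcal V)$.

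\item[(F3)] In $\Sym(U\otimes W)=\bigoplus_\lambda\Sch_\lambda U\otimes\Sch_\lambda W$, the ideal of $r\times r$ minors is the sum of the terms for which $\lambda$ has at least $r$ parts \cite[Section 6.1]{W}.

\item[(F4)] The maximal minors of $M$ with more than $s$ columns in $A$ generate $I\cap I_{s+1}(M_A)$ \cite[Theorem 1.1]{NT}. For $s\geq\min(n,|A|)$ both ideals are zero.
\end{enumerate}

\begin{setup}\label{setup2}
Let $A\subseteq[m]$ have $a$ elements, let $0\leq s\leq a$ with $m-a+s\geq n$, and let $D=\{\sigma\mid|\sigma\cap A|\leq s\}$. We use Definition \ref{def:B} with $h=m$.

Write $R=\Sym(U\otimes W)$, where $\dim U=n$ and $W=W_A\oplus W'$ is split according to the columns in and outside $A$. Let $X$ be the Grassmannian of $n$-dimensional quotients of $W$, with tautological bundles $\cR,\cQ$. Let $Y$ be that of $s$-dimensional quotients of $W_A$, with tautological bundles $\cR_Y,\cQ_Y$. Pullbacks are omitted from the notation.

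Let $Z\subseteq Y\times X$ be the zero scheme of the natural map $\cR_Y\to\cQ$. The projection $\pi\colon Z\to Y$ is the Grassmann bundle of rank $n$ quotients of $\cW=W/\cR_Y=\cQ_Y\oplus W'$. In particular, $Z$ is smooth of codimension $n(a-s)$. Put $\cE_\theta=\Sch_\theta\cR\otimes\bigwedge^n\cQ$.
\end{setup}

\begin{lemma}\label{lem:geom}
In the situation of Setup \ref{setup2},
\[
\beta_{\ell,n+\ell+p}(N_D)=\sum_{|\theta|=\ell+p}\dim\Sch_{\theta'}U\cdot\dim H^p(Z,\cE_\theta),
\]
where $\theta$ has at most $m-n$ parts, each at most $n$.
\end{lemma}

\begin{proof}
Take $\xi=U\otimes\cR$ and $\eta=U\otimes\cQ$ on $Z$. By the Cauchy formula and (F1), $\Sym(\eta)$ has no higher direct images under $\pi$, and
\[
\pi_*\Sym(\eta)=\Sym(U\otimes\cW)=\Sym(U\otimes\cQ_Y)\otimes\Sym(U\otimes W').
\]
Applying (F1) on $Y$ and then (F3), we find that $\Sym(\eta)$ has no higher cohomology and that its ring of sections is $R/I_{s+1}(M_A)$.

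Let $\mathcal V=\bigwedge^nU\otimes\bigwedge^n\cQ$. Multiplication by the determinant raises degrees by $n$ and identifies $\Sym(\eta)\otimes\mathcal V$ with the sum of the $GL(U)$-isotypic components of $\Sym(\eta)$ that have $\lambda_n\geq1$. This sheaf therefore has no higher cohomology. By (F3), its module of sections is the image of $I$ in $R/I_{s+1}(M_A)$, which is $N_D$ by (F4). Now apply (F2) and the formula $\bigwedge^e\xi=\bigoplus_{|\theta|=e}\Sch_{\theta'}U\otimes\Sch_\theta\cR$.
\end{proof}

\begin{lemma}\label{lem:conc}
For $\theta$ as in Lemma \ref{lem:geom}, one has $H^p(Z,\cE_\theta)=0$ unless $p=sq(\theta)$. The Euler characteristic of $\cE_\theta$ on $Z$ is $\chi(\theta)$.
\end{lemma}

\begin{proof}
Write $q=q(\theta)$. We bound $p$ from below by projecting to $Y$, and from above by resolving $\cO_Z$.

On $Z$ there is an exact sequence $0\to\cR_Y\to\cR\to\cR'\to0$, where $\cR'$ is the tautological subbundle of $\cW$. It gives $\cE_\theta$ a filtration with factors
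\[
\textstyle\Sch_{\theta/\nu}\cR_Y\otimes\Sch_\nu\cR'\otimes\bigwedge^n\cQ,\qquad\nu\subseteq\theta.
\]
Apply (F1) to $\pi$ with $\gamma=(1^n,\nu)$. The numbers $\gamma_i-i$ begin with $0,-1,\dots,1-n,\nu_1-n-1$. Since $\nu_1\leq n$, there is a repetition whenever $\nu_1\geq2$. For $\nu=(1^b)$, the only direct image of $\Sch_\nu\cR'\otimes\bigwedge^n\cQ$ is $\bigwedge^{n+b}\cW$, in degree zero. Hence $\cE_\theta$ has no higher direct images. By Pieri's formula, $\pi_*\cE_\theta$ has a filtration with factors
\[
\textstyle\bigwedge^d\cQ_Y\otimes\Sch_\mu\cR_Y\otimes\bigwedge^{n+|\theta|-|\mu|-d}W',
\]
with $\mu$ and $d$ as in Definition \ref{def:B}. This gives the Euler characteristic.

For $\gamma=(1^d,0^{s-d},\mu)$, the first $s$ of the numbers $\gamma_i-i+s$ are at most $s$. The next $q$ of them are $\mu_j-j\geq\theta_j-j-1\geq s$. So either there is a repetition, or (F1) counts at least $sq$ pairs. Thus $H^p(Z,\cE_\theta)=0$ for $p<sq$.

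Since $Z$ has codimension $n(a-s)$, the Koszul complex of $\cR_Y\otimes\cQ^*$ resolves $\cO_Z$ on $Y\times X$. After tensoring with $\cE_\theta$, its term in homological degree $e$ is
\[
\bigoplus_{|\alpha|=e}\Sch_\alpha\cR_Y\boxtimes(\Sch_{\alpha'}\cQ^*\otimes\cE_\theta),
\]
where $\alpha$ has at most $a-s$ parts, each at most $n$. It suffices to show that the summand for $\alpha$ has no cohomology above degree $|\alpha|+sq$. By the K\"unneth formula, we may assume that both factors have nonzero cohomology.

By (F1), the cohomology of $\Sch_\alpha\cR_Y$ lies in degree $su$, where $u$ is the number of indices $c$ with $\alpha_c-c\geq s$. For the factor on $X$ we have $\gamma=(1-\alpha'_n,\dots,1-\alpha'_1,\theta)$. After adding $n-1$, the numbers to be compared in (F1) are
\[
i-1-\alpha'_i\quad(i=n,\dots,1),\qquad\text{followed by}\qquad\theta_j-j-1\quad(j=1,\dots,m-n).
\]
The sets $\{\alpha_c-c\mid c\geq1\}$ and $\{i-1-\alpha'_i\mid i\geq1\}$ partition $\mathbb Z$ \cite[I.(1.7)]{Mac}. For $i>n$ we have $i-1-\alpha'_i\geq n>\theta_j-j-1$. As there is no repetition, there are distinct indices $c(j)$ with
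\[
\theta_j-j-1=\alpha_{c(j)}-c(j).
\]
The inequality $i-1-\alpha'_i<\alpha_c-c$ holds exactly when $i\leq\alpha_c$. So the cohomology on $X$ lies in degree $\sum_j\alpha_{c(j)}$.

If $c(j)\leq u$, then $\theta_j-j>s$, and this happens for at most $q$ values of $j$. Hence at least $u-q$ of the indices $c\leq u$ are not of the form $c(j)$. Each of them has $\alpha_c\geq s$. The total cohomological degree is therefore
\[
su+\sum_j\alpha_{c(j)}\leq su+|\alpha|-s(u-q)=|\alpha|+sq.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:many}
Let $k$ have characteristic zero. Suppose that $D=D_1\sqcup\dots\sqcup D_r$, that members of different $D_i$ are never adjacent, and that
\[
D_i=\{\sigma\subseteq H_i\mid|\sigma|=n,\ |\sigma\cap A_i|\leq s_i\}\neq\varnothing
\]
for some $A_i\subseteq H_i\subseteq[m]$ and $0\leq s_i\leq|A_i|$. Then
\[
\sum_{\ell,p\geq0}\beta_{\ell,n+\ell+p}(R/J_C)\,t^\ell z^p
=\sum_{i=1}^r(1+t)^{n(m-|H_i|)}B_{|H_i|,|A_i|,s_i}(t,z)-\sum_{\ell\geq0}\rk_\ell t^\ell .
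\]
Together with the linear strand in Proposition \ref{prop:table}, this is the complete Betti table of $R/J_C$.
\end{theorem}

\begin{proof}
Since $\dim\Sch_{\theta'}U=w(\theta'_1,\dots,\theta'_n)$, Lemmas \ref{lem:geom} and \ref{lem:conc} give $P_D=B_{m,a,s}$ in Setup \ref{setup2}. Apply this to each $D_i$ with the matrix $M_{H_i}$; the required inequality $|H_i|-|A_i|+s_i\geq n$ holds because $D_i\neq\varnothing$. Propositions \ref{prop:split} and \ref{prop:table} finish the proof.
\end{proof}

Split matroids were introduced by Joswig and Schr\"oter \cite{JS}. Following \cite{BKSYY}, a matroid of rank $n$ on $[m]$ is \emph{elementary split} if its bases are the $n$-sets $\tau$ with $|\tau\cap F_i|\leq r_i$ for all $i$, where
\[
|F_i\cap F_j|\leq r_i+r_j-n\quad(i\neq j),\qquad 0\leq r_i<\min(n,|F_i|),\qquad m-|F_i|+r_i\geq n .
\]
It is shown in \cite{BKSYY} that this class contains all paving matroids and all connected split matroids, and that it is closed under duality.

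\begin{cor}\label{cor:split}
If $C$ is the set of bases of an elementary split matroid as above, then Theorem \ref{thm:many} applies with $H_i=[m]$, $A_i=[m]\setminus F_i$, and $s_i=n-r_i-1$.
\end{cor}

\begin{proof}
With these choices $D_i=\{\sigma\mid|\sigma\cap F_i|>r_i\}$. These clutters are nonempty and their union is $D$. Suppose that $\sigma\in D_i$ and $\sigma'\in D_j$ are equal or adjacent, with $i\neq j$. Then $\rho=\sigma\cup\sigma'$ satisfies
\[
r_i+r_j+2\leq|\rho\cap F_i|+|\rho\cap F_j|\leq|\rho|+|F_i\cap F_j|\leq r_i+r_j+1,
\]
which is impossible.
\end{proof}

\begin{remark}
Theorem \ref{thm:many} also allows $D_i=\{\sigma\mid F\subseteq\sigma\subseteq H\}$, by taking $A=H\setminus F$ and $s=n-|F|$. In particular it covers the omission of any two minors. For such a family, $\chi(\theta)=w(1^s,\theta_1,\dots,\theta_{a-s})$. This is nonzero when $\theta$ has $q$ parts, all equal to $q+s+1$. So for $s\geq1$, row $n+sq$ of the Betti table of $R/J_C$ is nonzero whenever $1\leq q\leq\min(a-s,n-s-1)$. The number of strands in Theorem \ref{thm:many} is thus unbounded.
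\end{remark}

\begin{example}
Let $n=3$, $m=5$, and $D=\{123,124\}$. Take $H=\{1,2,3,4\}$, $A=\{3,4\}$, and $s=1$. Then $B_{4,2,1}=2+3t+t^2z$ and $(\rk_0,\rk_1,\rk_2)=(2,9,6)$. The quotient by the remaining eight minors has Betti table
\[
\begin{array}{c|cccccc}
&0&1&2&3&4&5\\\hline
0&1&\cdot&\cdot&\cdot&\cdot&\cdot\\
2&\cdot&8&6&\cdot&\cdot&\cdot\\
3&\cdot&\cdot&9&11&3&\cdot\\
4&\cdot&\cdot&1&3&3&1
\end{array}
\]
The entry $\beta_{2,5}=9$ agrees with Corollary \ref{cor:quad}. The set $H$ contains exactly two members of $C$, so $C$ is not polarized. Theorem \ref{thm:class} therefore predicts a minimal first syzygy of degree greater than $5$, and it appears as $\beta_{2,6}=1$.
\end{example}

\end{document}
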